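\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title{On the minimum shadow of $t$-intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For integers $k>t\ge j\ge1$ we consider the minimum size of the $j$'th shadow of a $t$-intersecting family of $m$ sets of size $k$. The Kruskal--Katona Theorem gives the answer for $m\le\binom{2k-t}{k}$, and Ahlswede, Aydinian and Khachatrian found it for sufficiently large $m$. Frankl and Katona proved an asymptotically optimal bound which holds from slightly above $\binom{2k-t}{k}$ on.

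Our main result (Theorem \ref{th:main}) determines the minimum exactly for all $m\ge2\binom{2k-t}{k}$, and for every $m$ if $k\ge2(k-t)(k-t+1)$. Its conclusion fails if the factor $2$ is replaced by $1.1$. We also lower the threshold of Frankl and Katona for all parameters. For fixed $t>j$ we show that the true threshold is $\bigl(1+(1+o(1))\frac{t-j}{k\log_2k}\bigr)\binom{2k-t}{k}$.
\end{abstract}

\section{Introduction}

Let $k>t\ge j\ge1$ be integers. We consider families of finite sets of positive integers and write $[n]=\{1,\dots,n\}$. For an $r$-uniform family $\cG$ let $\sigma_i(\cG)$ consist of the $i$-subsets of the members of $\cG$. The \emph{$j$'th shadow} of $\cG$ is $\partial^j\cG=\sigma_{r-j}(\cG)$. Let $\cC_r(m)$ be the family of the first $m$ sets of size $r$ in the colex order, and put $\kappa_r(m)=|\partial^j\cC_r(m)|$.

\begin{theorem}[Kruskal \cite{Kr}, Katona \cite{Ka2}]\label{th:KK}
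If $\cG$ is $r$-uniform, $|\cG|=m$ and $i<r$, then $|\sigma_i(\cG)|\ge|\sigma_i(\cC_r(m))|$.
\end{theorem}

A family is \emph{$t$-intersecting} if any two of its members have at least $t$ common elements. For such families the shadow grows at least linearly.

\begin{theorem}[Katona \cite{Ka1}]
If $\cF$ is $k$-uniform and $t$-intersecting, then
$|\partial^j\cF|\ge|\cF|\binom{2k-t}{k-j}\big/\binom{2k-t}{k}$.
\end{theorem}

It is natural to ask for the exact minimum of $|\partial^j\cF|$ over $k$-uniform $t$-intersecting families of size $m$. For $m\le\binom{2k-t}{k}$ the family $\cC_k(m)$ is $t$-intersecting, so the answer is $\kappa_k(m)$. For larger $m$ let $\cA(m)$ consist of the first $m$ members, in the colex order, of the $t$-intersecting family
$$
\bigl\{A:\ |A|=k,\ |A\cap[2k-t-2]|\ge k-1\bigr\}.
$$
If $m=\binom{2k-t-2}{k}+r\binom{2k-t-2}{k-1}+x$ with $r\ge1$ and $0\le x<\binom{2k-t-2}{k-1}$, then
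\begin{equation}\label{eq:A}
|\partial^j\cA(m)|=\binom{2k-t-2}{k-j}+r\binom{2k-t-2}{k-1-j}+\kappa_{k-1}(x).
\end{equation}

\begin{theorem}[Ahlswede, Aydinian and Khachatrian \cite{AAK}]\label{th:AAK}
There exists $m_1=m_1(k,t,j)$ such that $|\partial^j\cF|\ge|\partial^j\cA(m)|$ for every $k$-uniform $t$-intersecting $\cF$ of size $m\ge m_1$.
\end{theorem}

Liu and Mubayi \cite{LM} obtained exact results for a prescribed ground set $[n]$ and $m$ at least of order $n^{k-t-1}$, where a star is optimal. Frankl and Katona showed that the leading term of \eqref{eq:A} is a lower bound already for small families.

\begin{theorem}[Frankl and Katona \cite{FK}]\label{th:FK}
Let $j<t$ and let $\cF$ be $k$-uniform and $t$-intersecting with $|\cF|\ge\bigl(1+\frac{t-j}{k+t+1-j}\bigr)\binom{2k-t}{k}$. Then
\begin{equation}\label{eq:FK}
|\partial^j\cF|\ge|\cF|\binom{2k-t-2}{k-1-j}\bigg/\binom{2k-t-2}{k-1}.
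\end{equation}
\end{theorem}

Our main result gives the exact bound of Theorem \ref{th:AAK} for families of almost the size allowed in Theorem \ref{th:FK}. It includes the case $j=t$, and thus the immediate shadow of intersecting families.

\begin{theorem}\label{th:main}
Let $1\le j\le t<k$ and let $\cF$ be a $k$-uniform $t$-intersecting family of size $m$. Suppose that

{\rm(a)} $m\ge2\binom{2k-t}{k}$, or

{\rm(b)} $m>\binom{2k-t}{k}$ and $k\ge2(k-t)(k-t+1)$.

\noindent Then $|\partial^j\cF|\ge|\partial^j\cA(m)|$.
\end{theorem}

Together with Theorem \ref{th:KK} this solves the problem completely for $k\ge2(k-t)(k-t+1)$. For the other parameters it leaves only the range $\binom{2k-t}{k}<m<2\binom{2k-t}{k}$. We do not determine the minimum in that range, but we can locate the point from which \eqref{eq:FK} holds.

\begin{theorem}\label{th:thr}
Let $j<t$ and let $\cF$ be a $k$-uniform $t$-intersecting family of size $(1+\mu)\binom{2k-t}{k}$. Then \eqref{eq:FK} holds in each of the following cases.

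{\rm(i)} $\mu\ge\frac{t-j}{2k}$.

{\rm(ii)} $\mu\ge(1+\eta)\frac{t-j}{k\log_2k}$, where $\eta>0$ and $k>k_0(t,\eta)$.
\end{theorem}

Since $2k>k+t+1-j$, part (i) strengthens Theorem \ref{th:FK} for all parameters. The limits of both theorems are shown by the construction of \cite[Example 1.5]{FK}, used with a different choice of parameters.

\begin{example}\label{ex}
Let $k-1\le y\le2k-t-2$ and $r\ge1$. The family $\cB(y,r)$ consists of the sets $A\in\binom{[2k-t]}{k}$ with $[2k-t]\setminus A\not\subset[y]$, and the sets $B\cup\{2k-t+i\}$ with $B\in\binom{[y]}{k-1}$ and $1\le i\le r$. It is $t$-intersecting.
\end{example}

\begin{proposition}\label{prop:sharp}
In each of the following cases some $\cF=\cB(y,r)$, of size $m=(1+\mu)\binom{2k-t}{k}$, has the stated property.

{\rm(i)} If $j<t$, $\eta>0$ and $k>k_0(t,\eta)$, then $\mu\ge(1-\eta)\frac{t-j}{k\log_2k}$ and \eqref{eq:FK} fails.

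{\rm(ii)} If $k>k_0(t)$, then $\mu>0.1$ and $|\partial^j\cF|<|\partial^j\cA(m)|$.

{\rm(iii)} If $j=1$ and $(k-t)^2\ge2k\log_2(2k)$, then $m=\binom{2k-t}{k}+1$ and $|\partial^j\cF|<|\partial^j\cA(m)|$.
\end{proposition}

Thus Theorem \ref{th:thr} (ii) is asymptotically best possible, the factor $2$ in (a) cannot be lowered to $1.1$, and for $j=1$ the condition on $k$ in (b) is sharp up to a logarithmic factor.

Section \ref{sec:2} collects the tools. In Section \ref{sec:3} we reduce Theorem \ref{th:main} to one inequality, which is proved in Section \ref{sec:4}. Sections \ref{sec:5} and \ref{sec:6} contain the proofs of Theorem \ref{th:thr} and Proposition \ref{prop:sharp}.

\section{Preliminaries}\label{sec:2}

If $k=t+1$, then a $t$-intersecting family with more than $t+2$ members has $t$ elements common to all members. It is then isomorphic to $\cA(m)$, and both theorems hold. From now on we assume $k\ge t+2$ and write
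$$
d=k-t,\quad h=d-1,\quad K=k-1,\quad N=2k-t,\quad M=N-2=K+h,
$$
$$
c=\binom MK=\binom Mh,\qquad c_0=\binom{M-1}{K}=\frac hMc,\qquad c_1=c-c_0=\frac KMc .
$$
For $r\ge j$ and real $s\ge0$ put $R(r,s)=\binom{r+s}{r-j}\big/\binom{r+s}{r}=\binom rj\big/\binom{s+j}{j}$. This increases with $r$ and decreases with $s$. More precisely,
\begin{equation}\label{eq:R}
R(r-1,s)=\tfrac{r-j}{r}R(r,s),\qquad R(r,s-1)=\tfrac{s+j}{s}R(r,s),
\end{equation}
and therefore
\begin{equation}\label{eq:diag}
R(r-1,s-1)\ge R(r,s)\ge1\quad\text{for }1\le s\le r-j.
\end{equation}
The ratio in \eqref{eq:FK} is $\gamma=R(K,h)$. Define the \emph{excess} of a uniform family by
$$
e(\cG)=|\partial^j\cG|-\gamma|\cG|,
$$
and set
$$
u=\frac{\gamma j}{h},\quad \Lambda=\frac{j\gamma c}{h+j},\quad \phi=\frac h{d+j},\quad \alpha=\gamma-R(k,d),\quad e_0=e\Bigl(\tbinom{[M]}{k}\Bigr).
$$
Note that $R(K,h-1)=\gamma+u$ and $\Lambda\le uc$. Direct computation with \eqref{eq:R} and $c=\frac{kd}{N(N-1)}\binom Nk$ gives
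\begin{gather}
\alpha=u\phi\,\frac{t-j}{k-j}\le u\,\frac{t-j}{k},\qquad e_0=uc\,\frac{h(N-1)}{k(k-j)}\le2uc,\label{eq:const}\\
e_0+\alpha\binom Nk=u\phi\,\frac kN\binom Nk.\label{eq:const2}
\end{gather}

We use Sperner's bound \cite{S}: the density of $\cG$ in $\binom{[n]}{r}$ is at most the density of any of its shadows, and of its upper shadow in $\binom{[n]}{r+1}$. We also use Lov\'asz's form \cite{L} of Theorem \ref{th:KK}: if $\cG$ is $r$-uniform and $|\cG|\ge\binom zr$ for a real $z\ge r$, then $|\sigma_i(\cG)|\ge\binom zi$ for $1\le i\le r$. It has the consequences
\begin{align}
|\cG|\le\tbinom zr,\ z\ge r&\ \Longrightarrow\ |\partial^j\cG|\ge R(r,z-r)|\cG|,\label{eq:L1}\\
|\sigma_i(\cG)|\le\tbinom zi,\ z\ge r-1&\ \Longrightarrow\ |\cG|\le\tbinom zr.\label{eq:L2}
\end{align}
The shadows of $\cC_r(m)$ are initial segments of the colex order, $\kappa_r$ is nondecreasing and subadditive, and
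\begin{equation}\label{eq:casc}
\kappa_r\Bigl(\tbinom yr+x\Bigr)=\tbinom{y}{r-j}+\kappa_{r-1}(x)\quad\text{for integers }0<x\le\tbinom{y}{r-1}.
\end{equation}

We need an upper bound on $\kappa_r$ as well. Its deviation from a linear function was studied in \cite{FMRT}.

\begin{lemma}\label{lem:upper}
For integers $1\le s\le r-j$ and $x\ge0$,
$$
\kappa_r(x)\le R(r,s)\,x+\frac{j}{s+j}\binom{r+s}{r-j}.
$$
\end{lemma}

\begin{proof}
Write $x=\sum_i\binom{a_i}{i}$ in cascade form, with $i\le r$ and $a_i\ge i$. Then $\kappa_r(x)-R(r,s)x$ is the sum of the terms $\binom{a_i}{i-j}-R(r,s)\binom{a_i}{i}$. Those with $i\le j$ are not positive.

Let $i>j$ and $s'=\min\{s,i-j\}$, so that $R(r,s)\ge R(i,s')$. The function $\psi(a)=\binom{a}{i-j}-R(i,s')\binom ai$ satisfies
$$
\psi(a+1)-\psi(a)=\tbinom{a}{i-1}\bigl(R(i-1,a-i+1)-R(i,s')\bigr).
$$
By \eqref{eq:R} and \eqref{eq:diag} it is maximal at $a=i+s'-1$, with value $\frac{j}{s'+j}\binom{i+s'-1}{s'+j-1}$. This expression is nondecreasing in $s'$, so the $i$'th term is at most $\frac{j}{s+j}\binom{i+s-1}{s+j-1}$. Summation over $j<i\le r$ gives the bound.
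\end{proof}

Put $\tau(x)=\kappa_K(x)-\gamma x$ for $0\le x\le c$. As $\tau(0)=\tau(c)=0$, we may extend $\tau$ to all integers with period $c$. Then \eqref{eq:A} reads
\begin{equation}\label{eq:eA}
e(\cA(m))=e_0+\tau\Bigl(m-\tbinom Mk\Bigr).
\end{equation}

\begin{lemma}\label{lem:tau}
{\rm(i)} $\tau(a+b)\le\tau(a)+\tau(b)$ for all integers $a,b$.

{\rm(ii)} If $0\le x\le c$ and $\xi=x/c$, then $\frac MK\Lambda\,\xi(1-\xi)\le\tau(x)\le\Lambda$.
\end{lemma}

\begin{proof}
(i) This is known (cf.\ \cite{LM}), but the proof is short. We may assume $0\le a,b\le c$ and, as $\kappa_K$ is subadditive, $a+b>c$. Add to $\binom{[M]}{k}$ the sets $C\cup\{M+1\}$ with $C\in\cC_K(a)$ and $C\cup\{M+2\}$ with $C\in\cC_K(b)$. The resulting family has $\binom{M+1}{k}+a+b-c$ members, and its $j$'th shadow has size $\binom{M}{k-j}+\kappa_K(a)+\kappa_K(b)$. Now apply Theorem \ref{th:KK} and \eqref{eq:casc}.

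(ii) The upper bound is Lemma \ref{lem:upper} with $r=K$, $s=h$. The lower bound is Tanner's eigenvalue argument \cite{T}. Let $I$ be the inclusion matrix of the $(K-j)$-subsets versus the $K$-subsets of $[M]$. The eigenvalues of $I^{\top}I$ are $\lambda_i=\binom{K-i}{j}\binom{h+j-i}{j}$, $0\le i\le h$, where the eigenspace of $\lambda_0$ consists of the constant vectors (see \cite{GM}). Put $\beta=1-\lambda_1/\lambda_0=\frac{jM}{K(h+j)}$. If $f$ is the characteristic vector of $\cC_K(x)$, then the Cauchy--Schwarz inequality gives
$$
x^2\tbinom Kj^2\le\kappa_K(x)\|If\|^2\le\kappa_K(x)\,\lambda_0x\bigl(1-\beta(1-\xi)\bigr).
$$
Hence $\kappa_K(x)\ge\gamma x(1+\beta(1-\xi))$, as required.
\end{proof}

For $r$-sets $G=\{g_1<\dots<g_r\}$ and $G'=\{g'_1<\dots<g'_r\}$ write $G\prec G'$ if $g_i\le g'_i$ for all $i$. A family is \emph{shifted} if it is closed downwards under $\prec$. Shifting preserves the size and the $t$-intersecting property and does not increase shadows (see \cite{F87}). So it suffices to prove our theorems for shifted families.

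For a shifted $r$-uniform $\cG$ and a shifted $k$-uniform $\cF$ define
\begin{gather*}
\cG[n]=\cG\cap\tbinom{[n]}{r},\qquad \cG(v)=\{G\setminus\{v\}:G\in\cG,\ \max G=v\},\\
\cF_T=\{F\cap[M]:F\in\cF,\ F\setminus[M]=T\}.
\end{gather*}
All of these are shifted. We call $\cG(v)$ the \emph{link} of $v$. Since $n$ has the smallest degree in $\cG[n]$,
\begin{equation}\label{eq:deg}
|\cG(n)|\le\tfrac rn|\cG[n]|,\qquad|\cG[n-1]|\ge\tfrac{n-r}{n}|\cG[n]|.
\end{equation}

Let $a(G)$ be the largest $a\ge0$ with $[a]\subset G$. Adding to a member of $\partial^j\cG$ its $j$ smallest non-elements produces a member $G$ of $\cG$, and each $G$ arises exactly $\binom{a(G)}{j}$ times. Thus $|\partial^j\cG|=\sum_{G\in\cG}\binom{a(G)}{j}$. In particular, the excess is additive:
\begin{equation}\label{eq:add}
e(\cG)=e(\cG[n])+\sum_{v>n}e(\cG(v))\quad(n\ge r),\qquad e(\cF)=\sum_Te(\cF_T).
\end{equation}

\begin{definition}
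A set $\{g_1<g_2<\cdots\}$ is of \emph{type $(s,r)$} if $g_i\le2i-s$ for some $i$ with $s\le i\le r$. A family is of type $(s,r)$ if all its members are.
\end{definition}

In the terminology of \cite{FK}, such a family is pseudo $s$-intersecting of width at most $r-s$. The notion goes back to Frankl (cf.\ \cite{F87}, \cite{F91}). We use the following result, combined here with \eqref{eq:diag}.

\begin{theorem}[{\cite[Theorem 2.10]{FK}}]\label{th:width}
If $\cG$ is uniform, shifted and of type $(s,r)$, then $|\partial^j\cG|\ge R(r,r-s)|\cG|$ for every $1\le j\le s$. In particular, $|\partial^i\cG|\ge|\cG|$ for $0\le i\le s$.
\end{theorem}

Call a $k$-set \emph{outer} if it has an element greater than $N$, and \emph{deep} if it has at least two elements greater than $M$. Part (i) of the next lemma is \cite[Proposition 3.1]{FK}; the other parts follow by the same idea.

\begin{lemma}\label{lem:alt}
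Let $\cF$ be shifted, $k$-uniform and $t$-intersecting.

{\rm(i)} $\cF$ is of type $(t,K)$, or all its outer members are of type $(t+1,K)$.

{\rm(ii)} All its deep members are of type $(t+1,K-1)$, or all its outer members are of type $(t,K-1)$.

{\rm(iii)} If $t\ge2$, then all its deep members are of type $(t-1,K-1)$, or all its outer members are of type $(t+2,K)$.
\end{lemma}

\begin{proof}
Put $Z(s,r)=[s-1]\cup\{s+1,s+3,\dots,2r-s+1\}$. If $F\in\cF$ is not of type $(s,r)$, then $Z(s,r)\prec\{f_1,\dots,f_r\}$, where $f_1<f_2<\cdots$ are the elements of $F$. So if (i), (ii) or (iii) fails, then $\cF$ contains, respectively,
\begin{align*}
&Z(t,K)\cup\{N\}&&\text{and}\quad Z(t+1,K)\cup\{N+1\},\\
&Z(t+1,K-1)\cup\{M+1,M+2\}&&\text{and}\quad Z(t,K-1)\cup\{M,N+1\},\\
&Z(t-1,K-1)\cup\{M+1,M+2\}&&\text{and}\quad Z(t+2,K)\cup\{N+1\}.
\end{align*}
In each line the two sets have only $t-1$ common elements.
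\end{proof}

\begin{lemma}\label{lem:up}
If $\cG\subset\binom{[n]}{r}$ is of type $(t,r)$ and $n>2r-t$, then its upper shadow in $\binom{[n]}{r+1}$ has at least $|\cG|$ members.
\end{lemma}

\begin{proof}
We use the standard symmetric chain map. For $G\in\cG$ the function $v\mapsto2|G\cap[v]|-v$ on $\{0,\dots,n\}$ has maximum at least $t$, and its value at $n$ is less than $t$. Let $v$ be the last point where the maximum is attained. Then $v<n$ and $v+1\notin G$. For $G\cup\{v+1\}$ the corresponding function first attains its maximum at $v+1$. Hence $G\mapsto G\cup\{v+1\}$ is injective.
\end{proof}

\begin{lemma}\label{lem:pass}
Let $r>t$, $y=2r-t-2$ and $\rho=R(r-1,r-1-t)$. Let $\cG$ be $r$-uniform, shifted and of type $(t,r-1)$, with $|\cG|\ge\binom{y+1}{r}$. Then there is $n\ge y+1$ such that $|\cG[n]|\le\binom{y+1}{r}$ and
$$
|\partial^j\cG[n']|\ge\tbinom{y+1}{r-j}+\rho\Bigl(|\cG[n']|-\tbinom{y+1}{r}\Bigr)\quad\text{for all }n'\ge n.
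$$
\end{lemma}

\begin{proof}
By \eqref{eq:deg}, if $n\ge y+1$ and $|\cG[n]|\le\binom yr$, then $|\cG[n+1]|<\binom{y+1}{r}$. So there is $n\ge y+1$ with $|\cG[n]|=\binom yr+x$ and $0<x\le\binom{y}{r-1}$. By Theorem \ref{th:KK}, \eqref{eq:casc} and \eqref{eq:L1} we have $|\partial^j\cG[n]|\ge\binom{y}{r-j}+\rho x$, which is the assertion for $n'=n$. For $v>n$, Theorem \ref{th:width} gives $|\partial^j\cG(v)|\ge\rho|\cG(v)|$. Now use \eqref{eq:add}.
\end{proof}

\section{The proof of Theorem \ref{th:main}}\label{sec:3}

Let $\cF$ be shifted. We have $\binom Nk=\binom Mk+(2+K/d)c$. Also $K\ge d$, and $K\ge4d$ under (b). So both (a) and (b) imply
\begin{equation}\label{eq:big}
m\ge\tbinom Mk+6c.
\end{equation}
By \eqref{eq:eA} we have to prove
\begin{equation}\label{eq:goal}
e(\cF)\ge e_0+\tau\Bigl(m-\tbinom Mk\Bigr),
\end{equation}
and by Lemma \ref{lem:tau} it is sufficient to prove
\begin{equation}\label{eq:lin}
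e(\cF)\ge e_0+\Lambda.
\end{equation}

\medskip\noindent\textbf{Case 1.} \emph{$\cF$ is not of type $(t,K)$.}

By Lemma \ref{lem:alt} (i) and Theorem \ref{th:width}, $e(\cF(v))\ge u|\cF(v)|$ for $v>N$. By Sperner's bound, $e(\cF[N])\ge-\alpha|\cF[N]|$. Write $m=(1+\mu)\binom Nk$ and $|\cF[N]|=(1-\nu)\binom Nk$. Then
$$
e(\cF)\ge\bigl(u\mu+(u+\alpha)\nu-\alpha\bigr)\tbinom Nk.
$$
In view of \eqref{eq:const}, \eqref{eq:const2} and $\Lambda\le uc\le u\frac dN\binom Nk$, inequality \eqref{eq:lin} follows from
\begin{equation}\label{eq:case1}
\mu+\Bigl(1+\phi\,\frac{t-j}{k-j}\Bigr)\nu\ge\phi\,\frac kN+\frac dN.
\end{equation}
The right-hand side is at most $1$, which settles (a).

Under (b), $\cF$ has an outer member, so $[K]\cup\{N+1\}\in\cF$. This excludes from $\cF$ the complement in $[N]$ of every $d$-subset of $[K]$. Thus
$$
\nu\ge\tbinom Kd\big/\tbinom Nd\ge1-\tfrac{d(d+1)}{k+1}>\tfrac12.
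$$
For $\mu=0$ and $\nu=\frac12$, \eqref{eq:case1} rearranges to $(j+1)(k-j)t\ge hdN$. This holds because $(j+1)(k-j)\ge k\ge2hd$ and $t\ge N/2$.

\medskip
For the remaining cases suppose that $\cF$ is of type $(t,K)$. Put
$$
\cP=\cF_{\{M+1,M+2\}},\qquad p=|\cP|,\qquad b_v=|\cF_{\{v\}}|\quad(v>M).
$$
The numbers $b_v$ are nonincreasing, and $\cF_T\subset\cP$ for $|T|=2$. For $v\in T$ the upper shadow of $\cF_T$ in $[M]$ lies in $\cF_{T\setminus\{v\}}$. So Lemma \ref{lem:up} gives
\begin{equation}\label{eq:mono}
|\cF_T|\le|\cF_{T\setminus\{v\}}|\quad\text{and}\quad|\cF_T|\le p\qquad(|T|\ge2,\ v\in T).
\end{equation}
In the same way $|\cF(v)|\le|\cF[v-1]|$ for $v\ge N$.

If $v>N$, $B\in\cF_{\{v\}}$ and $P\in\cP$, then $|B\cap P|\ge t$, and hence $[M]\setminus B\not\subset P$. As $\sigma_h(\cP)=\partial^{t-1}\cP$, Theorem \ref{th:width} yields
\begin{equation}\label{eq:hole}
c-b_v\ge|\sigma_h(\cP)|\ge p\qquad(v>N).
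\end{equation}

\medskip\noindent\textbf{Case 2.} \emph{Some deep member of $\cF$ is not of type $(t+1,K-1)$.}

\begin{claim}\label{cl:link}
If $v>N$ and $g=|\cF(v)|$, then
$$
e(\cF(v))\ge u\min\{g,c_0\}\quad\text{and}\quad e(\cF(v))\ge\tfrac KM\Lambda\min\{g/c,1\}.
$$
\end{claim}

\begin{proof}
For $g\le c_0$, \eqref{eq:L1} gives $e(\cF(v))\ge ug$, which implies both bounds. Let $g\ge c_0$. By Lemma \ref{lem:alt} (ii), $\cF(v)$ is of type $(t,K-1)$. Lemma \ref{lem:pass} with $r=K$ gives
$$
e(\cF(v))\ge uc_0+\bigl(R(K-1,h-1)-\gamma\bigr)(g-c_0).
$$
The right-hand side is linear and nondecreasing in $g$. At $g=c$ it equals $uc\frac{K-j}{M}$, which is at least $\frac KM\Lambda$ because $K\ge h+j$. Both bounds follow.
\end{proof}

Apply Lemma \ref{lem:pass} to $\cF$ with $r=k$, and put $n_1=\max\{n,N\}$. Then $e(\cF[n_1])\ge e_0$. Moreover,
\begin{equation}\label{eq:n1}
|\cF[n_1]|\le\tbinom Mk+3c,\qquad|\cF[n_1+1]|\le\tbinom Mk+5c.
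\end{equation}
Indeed, if $n_1=n$, then $|\cF[n+1]|\le2|\cF[n]|\le2\binom Mk+2c\le\binom Mk+3c$. If $n_1=N$, then $|\cF[N]|\le\binom Mk+2c+p$, while \eqref{eq:mono} gives
$$
|\cF(N+1)|\le b_{N+1}+3\min\{p,b_{N+1}\},
$$
and $p+b_{N+1}\le c$ by \eqref{eq:hole}.

It remains to show that the links $\cF(v)$, $v>n_1$, have total excess at least $\Lambda$. By \eqref{eq:big} and \eqref{eq:n1} their total size is at least $3c$. If none is larger than $c$, then Claim \ref{cl:link} gives total excess at least $3\frac KM\Lambda>\Lambda$.

Suppose that $|\cF(v)|>c$ for some $v>n_1$. Then the other links beyond $n_1$ have total size at least $c_0$. For $v=n_1+1$ this follows from \eqref{eq:big} and \eqref{eq:n1}. For $v>n_1+1$ we have $\cF(v)[v-2]\subset\cF(v-1)$, so \eqref{eq:deg} gives $|\cF(v-1)|\ge\frac hMc=c_0$. By Claim \ref{cl:link} the total excess is at least $\frac KM\Lambda+uc_0\ge\Lambda$. This proves \eqref{eq:lin}.

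\medskip\noindent\textbf{Case 3.} \emph{All deep members of $\cF$ are of type $(t+1,K-1)$.}

By Theorem \ref{th:width} and \eqref{eq:diag},
\begin{equation}\label{eq:deep}
e(\cF_T)\ge u|\cF_T|\qquad(|T|\ge2).
\end{equation}
Put $D=\sum_{|T|\ge2}|\cF_T|$ and $E=\sum_{|T|\ge2}e(\cF_T)$. We may assume that \eqref{eq:lin} fails.

If $b_{M+1}\le c_0$, then by \eqref{eq:L1} the bound \eqref{eq:deep} also holds for $|T|\le1$. Then $e(\cF)\ge um\ge6uc>e_0+\Lambda$, a contradiction. So $b_{M+1}>c_0$, and \eqref{eq:deg} gives $|\cF[M+1]|=\binom Mk+b$ with $0<b\le c$. By Theorem \ref{th:KK}, \eqref{eq:casc} and \eqref{eq:add},
\begin{equation}\label{eq:split}
e(\cF)\ge e_0+\tau(b)+\sum_{v\ge N}\tau(b_v)+E,\qquad m-\tbinom Mk=b+\sum_{v\ge N}b_v+D.
\end{equation}

We have $E\ge uD$, and $\tau(b_v)\ge ub_v$ whenever $b_v\le c_0$. Since \eqref{eq:lin} fails, $D$ and the numbers $b_v\le c_0$ have sum less than $c$. Now \eqref{eq:big} shows that $b_v>c_0$ for at least five $v\ge N$, and hence for $N\le v\le N+4$. Put $q_i=c-b_{N+i}$ for $1\le i\le4$, and $Q=q_1+\dots+q_4$. Then
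\begin{equation}\label{eq:hyp}
D<c,\qquad|\sigma_h(\cP)|\le q_i<c_1.
\end{equation}

\begin{proposition}\label{prop:key}
$\displaystyle E+\sum_{i=1}^4\tau(-q_i)\ge\tau(D-Q)$.
\end{proposition}

Since $\tau(b_{N+i})=\tau(-q_i)$, this proposition, \eqref{eq:split} and Lemma \ref{lem:tau} (i) imply \eqref{eq:goal}. \hfill$\square$

\section{The proof of Proposition \ref{prop:key}}\label{sec:4}

Informally, we use deep members to fill the four gaps of sizes $q_i$, and we assemble the remaining deep members into one new link. The excess saved on the gaps will pay for starting this link.

If $D=0$, apply Lemma \ref{lem:tau} (i). So let $D>0$, and thus $p\ge1$.

\begin{claim}\label{cl:small}
The proposition holds if the sum $Q'$ of some of the $q_i$ satisfies $D\le Q'\le c_1$.
\end{claim}

\begin{proof}
Group the deep members according to their two largest elements. Deleting these two elements gives shifted $(K-1)$-uniform families of total size $D$ and total excess $E$. So $E+\gamma D\ge\kappa_{K-1}(D)$ by subadditivity.

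Now $\cC_K(c-Q')\supset\binom{[M-1]}{K}$ and $\cC_{K-1}(D)\subset\binom{[M-1]}{K-1}$. Adding to $\cC_K(c-Q')$ the sets $C\cup\{M+1\}$, $C\in\cC_{K-1}(D)$, shows that
$$
\kappa_K(c-Q'+D)\le\kappa_K(c-Q')+\kappa_{K-1}(D).
$$
Hence $\tau(D-Q')\le\tau(-Q')+E$, and Lemma \ref{lem:tau} (i) finishes the proof.
\end{proof}

We may therefore assume $q_i<D$ for all $i$. If $Q>c_1$, then Lemma \ref{lem:tau} (ii) gives
$$
E+\sum_i\tau(-q_i)\ge uD+\frac MK\Lambda\,\frac Qc\Bigl(1-\frac Dc\Bigr)\ge\Lambda\ge\tau(D-Q).
$$
So assume $Q\le c_1$ and, by Claim \ref{cl:small}, $Q<D$.

Write $q=\min q_i=\binom zh$ with a real $z\ge K-1$, which is possible by \eqref{eq:hyp}. Since $q\le c_1/4\le\binom{M-2}{h}$, the number $\ell=M-z$ is at least $2$. Put $\cC=\cC_{K-1}(p)$. By Theorem \ref{th:KK}, $|\sigma_h(\cC)|\le|\sigma_h(\cP)|\le q$. So \eqref{eq:L2} gives
\begin{equation}\label{eq:pz}
p\le\tbinom{z}{K-1},\qquad|\sigma_{K-j}(\cC)|\le\tbinom{z}{K-j}.
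\end{equation}
Define
$$
\theta=\tbinom{K-\ell}{j}\big/\tbinom Kj,\qquad W=\gamma q-\tbinom{z}{h+j}=\gamma q(1-\theta),
$$
and note that $0\le\theta\le(1-\ell/K)^j$.

\begin{claim}\label{cl:credit}
$\tau(-q_i)+uq_i\ge W+uq$ for every $i$.
\end{claim}

\begin{proof}
Write $q_i=\binom yh$ with $z\le y\le M-1$. If a $(K-j)$-subset of $[M]$ is missing from $\partial^j\cC_K(c-q_i)$, then all $h$-subsets of its complement are complements of the $q_i$ missing $K$-sets. By \eqref{eq:L2} there are at most $\binom{y}{h+j}$ such subsets. Thus
$$
\tau(-q_i)+uq_i\ge f(y):=\tbinom yh\bigl(\gamma+u-\pi(y)\bigr),\qquad\pi(y)=\gamma\tbinom{y-h}{j}\big/\tbinom Kj.
$$
On $[K-1,M-1]$ both $\pi$ and $\pi'$ are nondecreasing. Their values at $M-1$ give $\pi\le\gamma(1-j/K)$ and $\pi'\le\gamma j/K$. The logarithmic derivative of $\binom yh$ is at least $h/M$. Therefore
$$
f'(y)\ge\tbinom yh\Bigl(\tfrac hM\bigl(u+\tfrac{\gamma j}{K}\bigr)-\tfrac{\gamma j}{K}\Bigr)=0,
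$$
and $f(y)\ge f(z)=W+uq$.
\end{proof}

Put $\zeta_i=\binom zi\big/\binom Mi$ for $0\le i\le K$. The differences $\zeta_i-\zeta_{i+1}=\zeta_i\ell/(M-i)$ are nonnegative and nonincreasing, since $\ell\ge1$. As $h\le K-j$ and $\binom{M}{K-j}=\binom{M}{h+j}=\gamma c$, we obtain
\begin{gather}
\tbinom{z}{K-j}=\gamma c\,\zeta_{K-j}\le\gamma c\,\zeta_h=\gamma q,\label{eq:z1}\\
\tbinom{z}{K-j}-\gamma\tbinom zK=\gamma c(\zeta_{K-j}-\zeta_K)\le\gamma c(\zeta_h-\zeta_{h+j})=W.\label{eq:z2}
\end{gather}
Also, $\ell\ge2$ implies $\zeta_{K-1}/\zeta_h\le\prod_{i=d+1}^{K}\frac{i-2}{i}=\frac{d(d-1)}{K(K-1)}$. Since $\binom{M}{K-1}=cK/d$, \eqref{eq:pz} gives
\begin{equation}\label{eq:z3}
p\le qd/K\le q.
\end{equation}

List the nonempty families $\cF_T$, $|T|\ge2$, starting with $\cP$ and continuing in decreasing colex order of $T$. By \eqref{eq:mono} each has size at most $p$. We shall \emph{discard} a nonempty initial part of this list, of total size $D_1$, and \emph{retain} the rest, of total size $D_2=D-D_1$ and total excess $E_2$. By \eqref{eq:deep} and Claim \ref{cl:credit},
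\begin{equation}\label{eq:budget}
E+\sum_i\tau(-q_i)\ge E_2+e(\cP)+4W+4uq+u(D_1-Q-p).
\end{equation}

\begin{claim}\label{cl:glue}
For every $\cS\subset\binom{[M]}{K}$,
$$
\kappa_K(|\cS|+D_2)\le|\partial^j\cS\cup\sigma_{K-j}(\cC)|+E_2+\gamma D_2.
$$
\end{claim}

\begin{proof}
Let $\cC_T=\cC_{k-|T|}(|\cF_T|)$. For $v\in T$, the upper shadow of $\cF_T$ lies in $\cF_{T\setminus\{v\}}$. Applying Sperner's bound twice, we see that $|\cC_T|\le|\partial^1\cC_{T\setminus\{v\}}|$, and hence $\cC_T\subset\partial^1\cC_{T\setminus\{v\}}$. So for $T^*\subset T$ every member of $\cC_T$ is contained in a member of $\cC_{T^*}$. If $|T|\ge2$, it is also contained in a member of $\cC$.

Regard the pairs $(v,w)$ with $v>w>M$ as new vertices, and put $\widehat T=\{(\max T,w):w\in T,\ w<\max T\}$. Let $\cG$ consist of $\cS$ and of the sets $C\cup\widehat T$, where $\cF_T$ is retained and $C\in\cC_T$. Then $\cG$ is $K$-uniform and has $|\cS|+D_2$ members.

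A $(K-j)$-subset of $C\cup\widehat T$ has the form $C'\cup\widehat{T^*}$ with $C'\subset C$ and $\max T\in T^*\subset T$. If $|T^*|=1$, it belongs to $\sigma_{K-j}(\cC)$. Otherwise $C'\in\partial^j\cC_{T^*}$. In that case $\cF_{T^*}$ is retained, because $\max T^*>M+2$ and $T^*$ is not later than $T$ in the colex order. So $|\partial^j\cG|$ is at most $|\partial^j\cS\cup\sigma_{K-j}(\cC)|$ plus the sum of $|\partial^j\cC_T|$ over the retained families. By Theorem \ref{th:KK} this sum is at most $E_2+\gamma D_2$, and $\kappa_K(|\cG|)\le|\partial^j\cG|$.
\end{proof}

\medskip\noindent\textbf{Case A.} \emph{$\theta\le1/2$ or $\ell\ge d/2$.}

Choose the discarded part so that $Q-p<D_1\le Q$. Claim \ref{cl:glue} with $\cS=\emptyset$, together with \eqref{eq:pz} and $\kappa_K(D-Q)\le\kappa_K(D_2)$, gives
$$
\tau(D-Q)\le E_2+\tbinom{z}{K-j}+\gamma p.
$$
The right-hand side of \eqref{eq:budget} is at least $E_2+4W$. So it suffices to show $\binom{z}{K-j}\le2W$ and $\gamma p\le2W$.

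If $\theta\le1/2$, then $2W\ge\gamma q$, and we use \eqref{eq:z1} and \eqref{eq:z3}. If $\ell\ge d/2$, then $\zeta_K=(1-\ell/d)\zeta_{K-1}\le\zeta_{K-j}/2$, and \eqref{eq:z2} gives the first inequality. The second follows from $2W\ge2\gamma q\ell/K\ge\gamma qd/K$ and \eqref{eq:z3}.

\medskip\noindent\textbf{Case B.} \emph{$\theta>1/2$ and $\ell<d/2$.}

Now $z>K$. Discard the shortest initial part with $D_1\ge Q+\binom zK$, or the whole list if there is no such part. Then $x=D_1-Q$ satisfies $0<x<\binom zK+p$. We have
\begin{equation}\label{eq:B1}
\tau(D-Q)\le\tau(x)+E_2.
\end{equation}
This is trivial if $D_2=0$. Otherwise $x\ge\binom zK$, so $|\partial^1\cC_K(x)|\ge\binom{z}{K-1}\ge p$. Then $\cC\subset\partial^1\cC_K(x)$, and Claim \ref{cl:glue} with $\cS=\cC_K(x)$ gives \eqref{eq:B1}.

Put $s=\lceil z\rceil+1-K$, so that $1\le s<h$, and define
$$
\Gamma=\tfrac{j}{s+j}\tbinom{K+s}{K-j},\qquad R_1=R(K,z+1-K),\qquad R_2=R(K-1,z+1-K).
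$$
Then $R_1\ge R(K,s)\ge\gamma$ and $R_1\ge R_2$. By \eqref{eq:L1} and \eqref{eq:pz}, $e(\cP)\ge(R_2-\gamma)p$. Lemma \ref{lem:upper} gives
\begin{align*}
\tau(x)&\le(R_1-\gamma)\Bigl(\tbinom zK+p\Bigr)+\Gamma\\
&\le(R_1-\gamma)\tbinom zK+(R_1-R_2)\tbinom{z}{K-1}+e(\cP)+\Gamma\\
&=\tbinom{z}{K-j}-\gamma\tbinom zK+e(\cP)+\Gamma\ \le\ W+e(\cP)+\Gamma.
\end{align*}
Here we used $R_1\binom{z+1}{K}=\binom{z+1}{K-j}$, $R_2\binom{z}{K-1}=\binom{z}{K-1-j}$ and \eqref{eq:z2}. In view of \eqref{eq:budget} and \eqref{eq:B1}, it remains to prove
\begin{equation}\label{eq:B2}
\Gamma\le3W+3uq.
\end{equation}

Let $\delta=d/K\le1$ and $\lambda=\frac{2\ell-1}{\ell+1}$. From $d>2\ell\ge4$ we get $\frac{h}{d-\ell+1}\le\lambda$, and hence $\frac{h}{K-\ell+1}\le\lambda\delta$. We have $s+j\ge d-\ell+1$ and, as in \eqref{eq:z1},
$$
\tbinom{K+s}{K-j}\le\gamma\tbinom{K+s}{h}\le\gamma\tbinom{z+2}{h}\le\gamma q\Bigl(1+\frac{h}{K-\ell+1}\Bigr)^2.
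$$
Therefore $\Gamma\le uq\,\lambda(1+\lambda\delta)^2$. On the other hand, $\theta(1+j\ell/K)\le1$ and $\theta>1/2$ imply
$$
W\ge\gamma q\,\frac{j\ell}{2K}=uq\,\frac\delta2\Bigl(\ell-\frac\ell d\Bigr)\ge uq\,\delta\,\frac{2\ell-1}{4}.
$$
So \eqref{eq:B2} follows from $\lambda(1+\lambda\delta)^2\le3+\frac34\delta(2\ell-1)$. By convexity it is enough to check $\delta=0$, which is clear, and $\delta=1$, which is equivalent to
$$
\ell^2(\ell-3)(2\ell-9)+11\ell+3\ge0.
$$
The product $(\ell-3)(2\ell-9)$ is negative only for $3<\ell<9/2$. There it is at least $-9/8$, and $\frac98\ell^2<11\ell$. This proves Proposition \ref{prop:key}, and with it Theorem \ref{th:main}. \hfill$\square$

\section{The proof of Theorem \ref{th:thr}}\label{sec:5}

Let $\cF$ be shifted. We must show $e(\cF)\ge0$. By \eqref{eq:R},
\begin{equation}\label{eq:slope}
R(K,h-s)=\gamma\prod_{i=0}^{s-1}\Bigl(1+\frac{j}{h-i}\Bigr)\ge\gamma+su\qquad(1\le s\le h).
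\end{equation}

(i) If $\cF$ is of type $(t,K)$, apply Theorem \ref{th:width}. Otherwise $e(\cF(v))\ge u|\cF(v)|$ for $v>N$, as in Case 1.

Suppose first that all outer members are of type $(t+2,K)$. Then Theorem \ref{th:width} and \eqref{eq:slope} give $e(\cF(v))\ge2u|\cF(v)|$ for $v>N$. Hence $e(\cF)\ge(2u\mu-\alpha)\binom Nk\ge0$ by \eqref{eq:const}.

In the remaining case $\cP=\cF_{\{M+1,M+2\}}$ is of type $(t-1,K-1)$ by Lemma \ref{lem:alt} (iii). Since $j\le t-1$, Theorem \ref{th:width} gives $|\cP|\le|\sigma_h(\cP)|\le c$ and
$$
e(\cP)\ge\bigl(R(K-1,h)-\gamma\bigr)|\cP|\ge-\gamma jc/K.
$$
By Sperner's bound, $e(\cF_{\{N\}})\ge0$ and $e(\cF[N-1])\ge\frac{\gamma j}{k-j}|\cF[N-1]|$. Both $\frac{\gamma j}{k-j}$ and $u$ are at least $\gamma j/K$. The family $\cF[N-1]$ and the links $\cF(v)$, $v>N$, have together at least $|\cF|-2c\ge c$ members. So their total excess is at least $\gamma jc/K$, and $e(\cF)\ge0$.

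(ii) By (i) we may assume $\mu<\frac{t-j}{2k}$. Put $s=\lfloor\log_2(k/t)\rfloor-2$. Then $\binom{M-s}{K}=(1+o(1))2^{-s-2}\binom Nk$ as $k\to\infty$, so $\mu\binom Nk\le\binom{M-s}{K}$ for large $k$. Theorem \ref{th:KK}, \eqref{eq:casc}, \eqref{eq:L1} and \eqref{eq:slope} give $e(\cF)\ge(su\mu-\alpha)\binom Nk$. By \eqref{eq:const} this is nonnegative for $\mu\ge\frac{t-j}{sk}$, and $s\sim\log_2k$. \hfill$\square$

\section{The proof of Proposition \ref{prop:sharp}}\label{sec:6}

Let $\cF=\cB(y,r)$. Its size is $m=\binom Nk-\binom yd+r\binom yK$. A $(k-j)$-subset of $[N]$ whose complement lies in $[y]$ is not in $\partial^j\cF$. Therefore
\begin{equation}\label{eq:ex}
e(\cF)\le-\alpha\tbinom Nk+\Bigl(\gamma\tbinom yd-\tbinom{y}{d+j}\Bigr)+r\bigl(R(K,y-K)-\gamma\bigr)\tbinom yK.
\end{equation}
Fix $t$ and $j$, let $k\to\infty$, and take $y=M-s$ with $1\le s=O(\log k)$ and $r\ge2$. Then $\binom yd\sim\binom yK\sim2^{-s-2}\binom Nk$. By \eqref{eq:R},
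$$
R(K,h-s)-\gamma\sim su,\qquad\gamma-\tbinom{y}{d+j}\big/\tbinom yd\sim(s+2)u.
$$
Hence
\begin{equation}\label{eq:asym}
\mu\sim\frac{r-1}{2^{s+2}},\qquad\frac{e(\cF)}{u\binom Nk}\le-\frac\alpha u+(1+o(1))\frac{rs+s+2}{2^{s+2}}.
\end{equation}

(i) Assume $\eta<1$. Take $s=\lceil\log_2(k\log_2^3k)\rceil$ and $r=\bigl\lfloor(1-\frac\eta2)\frac{t-j}{sk}2^{s+2}\bigr\rfloor$. Then $r\to\infty$ and $\mu\sim(1-\frac\eta2)\frac{t-j}{k\log_2k}$. Since $\alpha/u\sim(t-j)/k$, \eqref{eq:asym} gives $e(\cF)<0$ for large $k$.

(ii) Take $s=4$ and $r=8$. Then $\mu\to\frac7{64}>0.1$ and $e(\cF)\le(\frac{304}{512}+o(1))u\binom Nk$. On the other hand $c\sim\binom Mk\sim\frac14\binom Nk$, so $m-\binom Mk=(3+\frac7{16}+o(1))c$. By \eqref{eq:eA}, \eqref{eq:const} and Lemma \ref{lem:tau} (ii),
$$
e(\cA(m))\ge\Bigl(\tfrac12+\tfrac12\cdot\tfrac7{16}\cdot\tfrac9{16}+o(1)\Bigr)u\tbinom Nk=\Bigl(\tfrac{319}{512}+o(1)\Bigr)u\tbinom Nk.
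$$

(iii) Take $y=K$ and $r=\binom Kd+1$. Then $m=\binom Nk+1$, and \eqref{eq:ex} gives $e(\cF)\le-\alpha\binom Nk+rK$. By assumption,
$$
\tbinom Nk\big/\tbinom Kd\ge(1+d/k)^d\ge2^{d^2/k}\ge4k^2>4d(d+1).
$$
Using \eqref{eq:const2} we obtain $rK\le2K\binom Kd<\frac{K}{2d(d+1)}\binom Nk\le e_0+\alpha\binom Nk$. So $e(\cF)<e_0\le e(\cA(m))$. \hfill$\square$

\medskip
The families $\cC_k(m)$ with $m\le\binom Nk$, $\cA(m)$ and $\cB(y,r)$ all have the same shape. This suggests an answer in the range that remains open.

\begin{problem}
Let $\binom Nk<m<2\binom Nk$. Is the minimum of $|\partial^j\cF|$ over $k$-uniform $t$-intersecting families of size $m$ always attained by a family
$$
\cC_k(a)\cup\bigcup_{i\ge1}\bigl\{B\cup\{N+i\}:B\in\cC_{k-1}(b_i)\bigr\}
$$
with $a\le\binom Nk$ and $c\ge b_1\ge b_2\ge\cdots$?
\end{problem}

\end{document}
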